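\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\def\Z{\mathbb{Z}}
\def\GL{{\rm GL}}
\def\rEnd{\widetilde{{\rm End}}}
\def\hch{\widehat{{\rm ch}}}

\title{Non-commutative Characteristic Polynomials and Shift Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheiham showed that over the ring
$S=\Z\langle f,s,g\mid fs^ig,\ i\geq0\rangle$ the generalized
characteristic polynomial $[1-\alpha x]\in K_1(S[[x]])$ fails to
classify endomorphisms $\alpha$ up to extensions.

We give a short proof which separates his two endomorphisms by means of
the ordinary characteristic polynomials of integer matrices. The same
matrices show that the Cohn localization $\Sigma^{-1}S[x]$ is not
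mapped injectively to $S[[x]]$.
\end{abstract}

\section{Introduction}

Consider the two endomorphisms of $\Z^{n+1}$, $n\geq1$, which act on the
standard basis by
\begin{equation}
\label{eq:shifts}
e_0\mapsto e_1\mapsto\cdots\mapsto e_n\mapsto 0
\qquad\text{and}\qquad
e_0\mapsto e_1\mapsto\cdots\mapsto e_n\mapsto -e_1 .
\end{equation}
They are given by the companion matrices of $y^{n+1}$ and $y^{n+1}+y$,
so their (reverse) characteristic polynomials $\det(1-Mx)$ are $1$ and
$1+x^n$. These polynomials converge to the same power series as
$n\to\infty$, although they are different for every~$n$. The purpose of
this note is to deduce the main theorem of Sheiham~\cite{She01} from
this observation.

For a ring $A$, the reduced endomorphism class group $\rEnd_0(A)$
records endomorphisms up to extensions. It is the abelian group
generated by the isomorphism classes $[A^k,\alpha]$ of endomorphisms
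$\alpha:A^k\to A^k$, subject to two kinds of relation:
\begin{itemize}
\item $[A^{k'},\alpha']=[A^k,\alpha]+[A^{k''},\alpha'']$ whenever there
is an exact sequence
\begin{equation}
\label{eq:ses}
0\to A^k\to A^{k'}\to A^{k''}\to0
\end{equation}
whose maps commute with the endomorphisms;
\item $[A^k,0]=0$.
\end{itemize}
When $A$ is commutative, a theorem of Almkvist~\cite{Alm74} says that
$\det(1-\alpha x)$ is a complete invariant of the class $[A^k,\alpha]$.
For general $A$ the determinant is replaced by the \emph{generalized
characteristic polynomial}
\begin{equation*}
\hch_x:\rEnd_0(A)\to K_1(A[[x]]);\qquad [A^k,\alpha]\mapsto[1-\alpha x],
\end{equation*}
where $x$ is a central indeterminate. Sheiham discovered that this
invariant can lose information.

\begin{proposition}[Sheiham {\cite[Proposition 1.1]{She01}}]
\label{prop:main}
Let
\begin{equation*}
S=\Z\langle f,s,g\mid fg,\ fsg,\ fs^2g,\ \ldots\rangle .
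\end{equation*}
Then $\hch_x:\rEnd_0(S)\to K_1(S[[x]])$ is not injective. Its kernel
contains the non-zero element $[S,(1-gf)s]-[S,s]$.
\end{proposition}

The difficulty is to show that this element is non-zero. The argument
in~\cite{She01} has three stages. First, $\rEnd_0$ is shown to commute
with direct limits, which reduces the question to the rings $S_m$
defined by the relators $fg,\ldots,fs^mg$. Next an invariant is
constructed from traces in $S_m$ modulo additive commutators. Finally a
power of $(1-gf)s$ is expanded, and its trace is distinguished from that
of the same power of $s$ by an analysis of cyclic words in the free
ring.

Here we substitute integer matrices for $f$, $s$ and $g$ so that $s$ and
$(1-gf)s$ become the two maps~(\ref{eq:shifts}), and take determinants.
The rings $S_m$, the direct limit theorem, the non-commutative traces and
the cyclic words are not needed.

The substitution also applies to the Cohn localization
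$\Sigma^{-1}A[x]$, where $\Sigma$ consists of the matrices over $A[x]$
with invertible constant term. This ring is related to our problem by
Ranicki's isomorphism
$K_1(\Sigma^{-1}A[x])\cong K_1(A)\oplus\rEnd_0(A)$ \cite{Ran98}, which we
shall not use. We recover Sheiham's second result:

\begin{proposition}[Sheiham {\cite[Proposition 1.2]{She01}}]
\label{prop:ring}
The natural homomorphism $\gamma:\Sigma^{-1}S[x]\to S[[x]]$ is not
injective.
\end{proposition}

The ring $S$ and the elements of the two kernels are Sheiham's. So is
the idea of exploiting the fact that an equation over $S$ depends on
only finitely many relators. Approximation of an algebra by matrices
which satisfy more and more of its relations is a familiar technique
(see Vershik and Gordon~\cite{VerGor97} and Elek~\cite{Ele03}), and our
matrices come from the standard linear representation of the series
$x^n$ (cf.~Berstel and Reutenauer~\cite[Ch.~1]{BerReu11}). Our
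contribution is to use them to detect classes in $\rEnd_0(S)$. Later work
of Sheiham~\cite{She03} and of Dotto, Krause, Nikolaus and
Patchkoria~\cite{DKNP22} describes $\rEnd_0(A)$ for every ring~$A$ and
records the failure of injectivity, but we know of no earlier proof of
proposition~\ref{prop:main} other than the original one.

Section~\ref{section:K} contains the proof of
proposition~\ref{prop:main} and section~\ref{section:Cohn} that of
proposition~\ref{prop:ring}. Both proceed directly from the definitions.

\section{Algebraic $K$-theory}
\label{section:K}

\subsection{Definitions}

Rings are associative and have a $1$. The Whitehead group $K_1(A)$ is the
abelianization of $\GL(A)=\bigcup_k\GL_k(A)$, where $M$ is identified
with $\left(\begin{smallmatrix}M&0\\0&1\end{smallmatrix}\right)$.

Matrices act on the right of row vectors, and we write $[M]\in\rEnd_0(A)$
for the class of the endomorphism given by a square matrix~$M$. The
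sequence~(\ref{eq:ses}) splits as a sequence of modules. Hence the
matrices $M,M',M''$ of $\alpha,\alpha',\alpha''$ satisfy
\begin{equation}
\label{eq:relation}
UM'V=\begin{pmatrix}M&0\\N&M''\end{pmatrix},\qquad UV=1,\qquad VU=1
\end{equation}
for some matrices $U,V,N$ over $A$. An isomorphism of endomorphisms is
the case $k''=0$. Thus a function $D$ from square matrices to a
multiplicative abelian group induces a homomorphism on $\rEnd_0(A)$
provided that it sends zero matrices to $1$, and that
(\ref{eq:relation}) implies $D(M')=D(M)D(M'')$.

\subsection{Shift Matrices}

Write $S=F/I$, where $F=\Z\langle f,s,g\rangle$ is the free ring and $I$
is the two-sided ideal generated by the relators $fs^ig$, $i\geq0$. For
$n\geq1$ let $E_{ij}$ ($0\leq i,j\leq n$) be the matrix units in
$M_{n+1}(\Z)$, and define a ring homomorphism $\rho_n:F\to M_{n+1}(\Z)$
by
\begin{equation*}
f\mapsto E_{00},\qquad
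s\mapsto E_{01}+E_{12}+\cdots+E_{n-1,n},\qquad
g\mapsto E_{n0}.
\end{equation*}
Since $\rho_n(fs^i)$ is $E_{0i}$ for $i\leq n$ and is zero for $i>n$,
\begin{equation}
\label{eq:delta}
\rho_n(fs^ig)=
\begin{cases}
E_{00}&\text{if $i=n$,}\\
0&\text{if $i\neq n$.}
\end{cases}
\end{equation}
Given a matrix $M$ over $S$, choose a lift of $M$ to $F$ and apply
$\rho_n$ to each entry. The result is a block matrix of integers, which
we call $M_n$. The same lift is used for all $n$.

\begin{lemma}
\label{lemma:eventually}
A change of lift alters only finitely many of the matrices $M_n$.
Moreover, for given $M$ and $N$ of suitable sizes,
$(M+N)_n=M_n+N_n$ and $(MN)_n=M_nN_n$ for all large~$n$.
\end{lemma}

\begin{proof}
An element of $I$ is a finite sum of terms $u\,fs^ig\,v$ with $u,v\in F$,
so by~(\ref{eq:delta}) it is killed by $\rho_n$ for all large~$n$. This
proves the first statement, since a matrix has finitely many entries.
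The second follows because a sum or product of lifts is a lift of the
sum or product.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

Put $t=(1-gf)s$. We must show:
\begin{itemize}
\item[a)] $[s]\neq[t]$ in $\rEnd_0(S)$.
\item[b)] $[1-sx]=[1-tx]$ in $K_1(S[[x]])$.
\end{itemize}

\begin{proof}[Proof of {\rm b)}]
Let $h=fsx(1-sx)^{-1}\in S[[x]]$. Then
\begin{equation*}
1-tx=(1+gh)(1-sx)\qquad\text{and}\qquad
hg=\sum_{i\geq1}fs^ig\,x^i=0 .
\end{equation*}
It remains to apply the standard identity $[1+gh]=[1+hg]$ in $K_1$
(cf.~\cite[\S3]{She03}). Explicitly, since $hg=0$,
\begin{equation*}
\begin{pmatrix}1+gh&0\\0&1\end{pmatrix}
=
\begin{pmatrix}1&g\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\h&1\end{pmatrix}
\begin{pmatrix}1&-g\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-h&1\end{pmatrix},
\end{equation*}
and the right-hand side is a commutator.
\end{proof}

\begin{proof}[Proof of {\rm a)}]
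Let $G$ be the multiplicative group of sequences in $1+x\Z[[x]]$, two
sequences being identified if they agree from some term onward. For a
square matrix $M$ over $S$ put
\begin{equation*}
D(M)=\bigl(\det(1-M_nx)\bigr)_{n\geq1}\in G .
\end{equation*}
By lemma~\ref{lemma:eventually} this is independent of the lift, so
$D$ sends zero matrices to~$1$. If the three
equations~(\ref{eq:relation}) hold over $S$ then, by the same lemma, they
hold for the integer matrices $M_n,M'_n,M''_n,N_n,U_n,V_n$ once $n$ is
large. For such $n$ the matrix $M'_n$ is conjugate to a block triangular
matrix with diagonal blocks $M_n$ and $M''_n$, whence
$D(M')=D(M)D(M'')$. Therefore $D$ induces a homomorphism
$\rEnd_0(S)\to G$.

With the obvious lifts, $s_n$ and $t_n=(1-E_{n0})s_n=s_n-E_{n1}$ are the
two companion matrices~(\ref{eq:shifts}). Thus
\begin{equation*}
D(s)=(1)_{n\geq1}\neq(1+x^n)_{n\geq1}=D(t).\qedhere
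\end{equation*}
\end{proof}

This proves proposition~\ref{prop:main}.

\begin{remark}
The kernel of $\hch_x$ has infinite rank. Indeed, for each integer
$c\geq1$ the proof of b), with $cg$ in place of $g$, shows that
$[(1-cgf)s]-[s]$ lies in the kernel. The matrix $s_n-cE_{n1}$ is the
companion matrix of $y^{n+1}+cy$, so $D$ sends this class to
$(1+cx^n)_{n\geq1}$. For fixed $n$ no two of the polynomials $1+cx^n$
have a complex root in common. They are therefore multiplicatively
independent, and the classes are linearly independent over~$\Z$.
\end{remark}

\begin{remark}
Nothing changes if $\rEnd_0(A)$ is defined using finitely generated
projective modules, as in~\cite[\S2.1]{She01}; we recall the reason.
Send $(P,\alpha)$ to $[P\oplus Q,\alpha\oplus0]$, where $P\oplus Q$ is
free of finite rank. Two choices $Q_1,Q_2$ give the same class, since the
resulting pairs become isomorphic on adding $(P\oplus Q_2,0)$ and
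$(P\oplus Q_1,0)$ respectively. The pairs $(P,0)$ go to zero. An exact
sequence $0\to P\to P'\to P''\to0$ becomes a sequence of free modules on
adding $0\to Q\to Q\oplus Q''\to Q''\to0$ with zero endomorphisms. We
thus obtain a homomorphism, and it is inverse to the obvious map from the
free version of the group to the projective one.
\end{remark}

\section{Cohn Localization}
\label{section:Cohn}

\subsection{Definitions}

Let $\Sigma$ be the set of matrices over $A[x]$ whose constant term is
invertible over~$A$. The Cohn localization $A[x]\to\Sigma^{-1}A[x]$
\cite[Ch.~7]{Coh85} is defined by a universal property: it makes each
matrix in $\Sigma$ invertible, and any ring homomorphism $A[x]\to R$
which does so extends uniquely to $\Sigma^{-1}A[x]$. A matrix of power
series with invertible constant term is invertible, by the geometric
series. The inclusion $A[x]\to A[[x]]$ therefore extends to a
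homomorphism $\gamma:\Sigma^{-1}A[x]\to A[[x]]$.

\subsection{Proof of Proposition~\ref{prop:ring}}

Put $w=f(1-sx)^{-1}g\in\Sigma^{-1}S[x]$. We have
$\gamma(w)=\sum_{i\geq0}fs^ig\,x^i=0$, and must show that $w\neq0$.

Let $R$ be the ring of sequences $(r_n)_{n\geq1}$ with
$r_n\in M_{n+1}(\Z[[x]])$, two sequences again being identified if they
agree from some term onward. By lemma~\ref{lemma:eventually} there is a
ring homomorphism $\phi:S[x]\to R$ which sends $a\in S$ to
$(a_n)_{n\geq1}$ and $x$ to the central element $(x)_{n\geq1}$.

Suppose $\sigma\in\Sigma$ has constant term $U$. Then $\phi(\sigma)$ is
represented by a sequence of matrices $\sigma_n$ over $\Z[x]$ with
constant terms $U_n$. For large $n$ the lemma shows that $U_n$ is
invertible over $\Z$, so $\sigma_n$ is invertible over $\Z[[x]]$. These
inverses represent an inverse of $\phi(\sigma)$. Hence $\phi$ extends to
$\Sigma^{-1}S[x]$, and by~(\ref{eq:delta})
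\begin{equation*}
\phi(w)=\Bigl(\sum_{i\geq0}\rho_n(fs^ig)\,x^i\Bigr)_{n\geq1}
=(E_{00}\,x^n)_{n\geq1}\neq0 .
\end{equation*}
Thus $w\neq0$, as required. \qed

\end{document}
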